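\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumitem,upgreek}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\SG}{\mathfrak{S}}
\newcommand{\Des}{\mathrm{Des}}
\newcommand{\Inv}{\mathrm{Inv}}
\newcommand{\SIT}{\mathrm{SIT}}
\newcommand{\SET}{\mathrm{SET}}
\newcommand{\SPCT}{\mathrm{SPCT}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\sfB}{\mathsf{B}}
\newcommand{\sfr}{\mathsf{r}}
\newcommand{\sfT}{\mathsf{T}}
\newcommand{\calT}{\mathscr{T}}
\newcommand{\calV}{\mathcal{V}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\bfS}{\mathbf{S}}
\newcommand{\bfR}{\mathbf{R}}
\newcommand{\tcd}{\mathtt{cd}}
\newcommand{\tH}{\mathtt{H}}
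\newcommand{\opi}{\overline{\pi}}
\newcommand{\upsig}{{\boldsymbol{\upsigma}}}
\newcommand{\rmread}{\mathsf{read}}
\newcommand{\tread}{\underline{\mathsf{read}}}
\newcommand{\sort}{\mathsf{sort}}

\title[Tableau modules are weak Bruhat interval modules]
{A short proof that tableau modules of the 0-Hecke algebra are weak Bruhat interval modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Jung, Kim, Lee, and Oh identified the indecomposable summands of the $0$-Hecke modules for the dual immaculate, extended Schur, quasisymmetric Schur, and Young row-strict quasisymmetric Schur functions with explicit weak Bruhat interval modules.
We derive their theorem, with the same intervals, from one elementary lemma on fillings of a poset.
The proof uses no projective modules and no earlier structural result on the tableaux.
It also yields the $0$-Hecke relations, the sources and sinks, and a short proof of indecomposability.
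\end{abstract}

\maketitle

\section{Introduction}

The quasisymmetric characteristic of Duchamp, Krob, Leclerc, and Thibon~\cite{DKLT} attaches a quasisymmetric function to every finite dimensional module of the $0$-Hecke algebra $H_n(0)$.
Several analogues of the Schur functions arise in this way from modules spanned by tableaux.
For a composition $\alpha$ of $n$, we are concerned with the following ones.
\begin{itemize}[leftmargin=6mm,itemsep=0.3em]
\item The module $\calV_\alpha$ of Berg et al.~\cite{BBSSZ} gives a dual immaculate function.
\item The module $X_\alpha$ of Searles~\cite{Searles} gives an extended Schur function.
\item The module $\bfS^\upsig_\alpha$ of Tewari and van Willigenburg~\cite{TW15,TW19} depends also on a permutation $\upsig$, and gives a quasisymmetric Schur function when $\upsig=\id$.
\item The module $\bfR^\upsig_\alpha$, due to Bardwell and Searles~\cite{BS22} for $\upsig=\id$ and to Jung, Kim, Lee, and Oh~\cite{JKLO} in general, gives a Young row-strict quasisymmetric Schur function when $\upsig=\id$.
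\end{itemize}

The main theorem of~\cite{JKLO} says that each indecomposable summand of these modules is isomorphic to an explicit weak Bruhat interval module $\sfB(\sigma,\rho)$ \cite[Theorems 4.4 and 4.8, Corollary 4.13]{JKLO}.
The proof there embeds interval modules into the regular representation, passes to Huang's ribbon model for projective modules~\cite{Huang}, and compares kernels with the projective covers constructed in~\cite{CKNO2}.
The sources and sinks for $\bfS^\upsig_\alpha$ come from~\cite{TW15,TW19}, and indecomposability from~\cite{BBSSZ,CKNO1,Konig,Searles}.

Our aim is to prove the theorem without any of these tools.
The point is that all the tableau bases involved have the same description.
Put a partial order $\ll$ on the boxes of the diagram, and prescribe, for each pair of \emph{incomparable} boxes, which one holds the larger entry.
We call the resulting set of fillings a \emph{class}.

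In Section~\ref{sec: classes}, we show by a short induction that suitable reading words of a class form a left weak Bruhat interval (Lemma~\ref{lem: key} and Proposition~\ref{prop: criterion}).

In Section~\ref{sec: tableaux}, we apply this to three orders.
Writing $(a,k)$ for the box in row $a$ and column $k$, they are
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|c}
\text{module} & (a,k)\ll(b,l)\text{ if and only if}\\ \hline
\calV_\alpha & a<b\text{ and }k>1\\
X_\alpha & a<b\text{ and }k>l\\
\bfS^\upsig_\alpha,\ \bfR^\upsig_\alpha & l\ge k+2,\text{ or }l=k+1\text{ and }a>b.
\end{array}
\]
This gives the isomorphisms of~\cite{JKLO} (Theorems~\ref{thm: V and X} and~\ref{thm: S and R}).
For the last two families, an interval is already obtained by reading each column in increasing order; one further paragraph recovers the particular reading used in~\cite{JKLO}.
Although indecomposability could be quoted, as it is in~\cite{JKLO}, we include a proof, so that the final statement (Theorem~\ref{thm: main}) rests only on textbook facts.

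Let us indicate what we owe to earlier work.
Classes in our sense are commutation classes, whose sorting was studied by Anisimov and Knuth~\cite{AK}.
Lemma~\ref{lem: key} is a version of Steingr\'imsson's bijection between the acyclic orientations of the incomparability graph of a poset $P$ and the permutations without $P$-descents (\cite{Stein}, see also~\cite[Section 4]{Ath}).
General criteria for the linear extensions of a poset to form an interval appear in~\cite{BW,Pilaud}, and~\cite{CKO} studies interval modules by means of posets.
Our contribution is to recognize the tableau bases as classes and to deduce the theorem from this alone.
Tewari and van Willigenburg~\cite[Theorem 6.18]{TW15} obtained intervals from column words when $\upsig=\id$, but their bijection does not respect the action (Example~\ref{ex: readings}).
Searles~\cite{SearlesDiagram} expresses the actions on all four families through reading words, in the framework of diagram modules; these need not be interval modules.
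Bardwell and Searles~\cite{BS23} treat interval modules in all finite types by means of projective modules.
Our proof of indecomposability for composition tableaux follows the strategy of K\"onig~\cite{Konig}.

The last section contains two remarks that are not needed for the main theorem.

\section{Preliminaries}

Throughout, $n$ is a positive integer and $[n]:=\{1,\ldots,n\}$.

\subsection{The left weak Bruhat order}
Let $s_i:=(i,i+1)\in\SG_n$, let $\ell$ be the length function, and let $w_0$ be the longest element, so that $w_0(i)=n+1-i$.
We have $\ell(s_i\gamma)<\ell(\gamma)$ exactly when $i+1$ precedes $i$ in the word $\gamma(1)\cdots\gamma(n)$, and we write $\Des_L(\gamma)$ for the set of such $i$.
The \emph{left weak Bruhat order} $\preceq_L$ is generated by the relations $\gamma\preceq_L s_i\gamma$ for $i\notin\Des_L(\gamma)$, and its intervals are denoted by $[\sigma,\rho]_L$.
With $\Inv(\gamma):=\{(s,t)\mid s<t,\ \gamma(s)>\gamma(t)\}$, one has
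\begin{equation}\label{eq: inversions}
\sigma\preceq_L\rho\quad\text{if and only if}\quad\Inv(\sigma)\subseteq\Inv(\rho)
\end{equation}
(see~\cite[Proposition 3.1.3]{BB}).

\subsection{The $0$-Hecke algebra and interval modules}
The $\C$-algebra $H_n(0)$ is presented by idempotent generators $\pi_1,\ldots,\pi_{n-1}$ satisfying the braid and commutation relations of $\SG_n$.
It has a basis $\{\pi_\gamma\mid\gamma\in\SG_n\}$, where $\pi_\gamma$ is the product of generators along any reduced expression of $\gamma$.
For $\sigma\preceq_L\rho$, the \emph{weak Bruhat interval module} $\sfB(\sigma,\rho)$ has basis $[\sigma,\rho]_L$ and action
\begin{equation}\label{eq: interval action}
\pi_i\cdot\gamma=
\begin{cases}
\gamma&\text{if }i\in\Des_L(\gamma),\\
0&\text{if }i\notin\Des_L(\gamma)\text{ and }s_i\gamma\notin[\sigma,\rho]_L,\\
s_i\gamma&\text{otherwise.}
\end{cases}
\end{equation}
It is a module because it is the quotient of the left ideal spanned by the $\pi_\gamma$ with $\sigma\preceq_L\gamma$ by the left ideal spanned by those that also satisfy $\gamma\not\preceq_L\rho$.

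A basis element is a \emph{source} if every basis element is obtained from it by applying some $\pi_\gamma$, and a \emph{sink} if it is so obtained from every basis element.
The only source of $[\sigma,\rho]_L$ is $\sigma$, and the only sink is $\rho$.

\subsection{Diagrams, fillings, and readings}
The diagram of a composition $\alpha=(\alpha_1,\ldots,\alpha_{\ell(\alpha)})$ of $n$ is
\[
\tcd(\alpha):=\{(a,k)\mid 1\le a\le\ell(\alpha),\ 1\le k\le\alpha_a\},
\]
with rows numbered from the top and columns from the left.

A \emph{filling} of a set $D$ of $n$ boxes is a bijection $T:D\to[n]$.
For $\gamma\in\SG_n$, put $\gamma T:=\gamma\circ T$.
We write $x<_Ty$ for $T(x)<T(y)$, and say that two fillings \emph{agree} on a pair of boxes if they order it in the same way.
Thus $T$ and $s_iT$ disagree only on the pair holding $i$ and $i+1$.

A \emph{reading} is a map $\sfr(T)=T(d_1)\cdots T(d_n)$, where $d_1,\ldots,d_n$ is a fixed enumeration of $D$.
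It is a bijection from the set of all fillings onto $\SG_n$, and $\sfr(\gamma T)=\gamma\,\sfr(T)$.

\section{Weak Bruhat interval modules from posets of boxes}\label{sec: classes}

In this section, $D$ is a set of $n$ boxes with a strict partial order $\ll$.

\subsection{Classes and their extreme fillings}

\begin{definition}
Two distinct boxes are \emph{linked} if they are incomparable under $\ll$.
\begin{enumerate}[label={\rm(\arabic*)}]
\item A \emph{class} is an equivalence class of fillings, two fillings being equivalent if they agree on all linked pairs.
\item A pair of boxes is \emph{free} in a class $C$ if some two members of $C$ disagree on it.
\item A filling $T$ is \emph{initial} if $T^{-1}(i+1)\ll T^{-1}(i)$ holds for no $i$, and \emph{final} if $T^{-1}(i)\ll T^{-1}(i+1)$ holds for no $i$.
\end{enumerate}
\end{definition}

A free pair is never linked. For $T$ in a class $C$, we have
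\begin{equation}\label{eq: swap}
s_iT\in C\quad\text{if and only if}\quad\text{the boxes of $i$ and $i+1$ are not linked.}
\end{equation}

\begin{lemma}\label{lem: key}
Every class $C$ contains an initial filling $S$ and a final filling $S'$.
For any such $S$ and $S'$, and any free pair $x\ll y$, we have $x<_Sy$ and $y<_{S'}x$.
\end{lemma}

\begin{proof}
Reversing $\ll$ preserves the classes and exchanges initial and final fillings, so it is enough to treat $S$.
Choose $S\in C$ with the fewest pairs $x\ll y$ such that $y<_Sx$.
If $S^{-1}(i+1)\ll S^{-1}(i)$, then $s_iS\in C$ has fewer such pairs. Hence $S$ is initial.

Now let $S\in C$ be any initial filling and let $T\in C$. We claim that
\[
y<_Sx\ \text{ and }\ y\not\ll x\quad\Longrightarrow\quad y<_Tx.
\]
This shows that a pair $x\ll y$ with $y<_Sx$ is not free, as required.

We use induction on $S(x)-S(y)$.
The claim is clear if $x$ and $y$ are linked, so assume $x\ll y$.
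Among the boxes $z$ with $y<_Sz$ and $y\not\ll z$, take the one with $S(z)$ least; then $z\le_Sx$.
The box $u$ with $S(u)=S(z)-1$ satisfies $u=y$ or $y\ll u$.
Since $S$ is initial, $z\not\ll u$, and therefore $z\not\ll y$.
Thus $z$ is linked to $y$, which gives $y<_Tz$.
Moreover, $z\not\ll y$ and $x\ll y$ imply $z\ne x$ and $z\not\ll x$.
By induction $z<_Tx$, and so $y<_Tx$.
\end{proof}

\subsection{The module of a class}
Call a reading \emph{admissible} for $C$ if it reads $x$ before $y$ for every free pair $x\ll y$.
In particular, a reading along a linear extension of $\ll$ is admissible for every class.

\begin{proposition}\label{prop: criterion}
Let $C$ be a class with initial filling $S$ and final filling $S'$, and let $\sfr$ be an admissible reading.
For $T\in C$ with $i$ in the box $x$ and $i+1$ in the box $y$, set
\begin{equation}\label{eq: class action}
\pi_i\cdot T=
\begin{cases}
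T&\text{if $y$ is read before $x$},\\
0&\text{if $x$ is read before $y$ and they are linked},\\
s_iT&\text{otherwise.}
\end{cases}
\end{equation}
This makes $\C C$ an $H_n(0)$-module, and $\sfr$ induces an isomorphism
$\C C\cong\sfB(\sfr(S),\sfr(S'))$.
In particular, $S$ is the unique source and $S'$ the unique sink of $C$.
\end{proposition}

\begin{proof}
Since linked pairs are not free, $C$ consists of all fillings that agree with $S$ on the pairs that are not free.
On those pairs $S$ and $S'$ agree.
By Lemma~\ref{lem: key} and admissibility, each free pair gives an inversion of $\sfr(S')$ but not of $\sfr(S)$.
Hence a filling $T$ belongs to $C$ if and only if
\[
\Inv(\sfr(S))\subseteq\Inv(\sfr(T))\subseteq\Inv(\sfr(S')).
\]
By~\eqref{eq: inversions}, this means that $\sfr(C)=[\sfr(S),\sfr(S')]_L$.
By~\eqref{eq: swap}, the bijection $\sfr$ turns~\eqref{eq: class action} into~\eqref{eq: interval action}.
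\end{proof}

\section{The four families of tableau modules}\label{sec: tableaux}

Fix a composition $\alpha$ of $n$ and take $D=\tcd(\alpha)$.
For each family, we check that the tableaux form classes and that their action is given by~\eqref{eq: class action}.

\subsection{Standard immaculate and standard extended tableaux}

\begin{definition}[\cite{BBSSZ,Searles}]
A filling of $\tcd(\alpha)$ whose rows increase to the right is a \emph{standard immaculate tableau} if its first column increases downward, and a \emph{standard extended tableau} if all its columns do.
\end{definition}

These tableaux form the bases $\SIT(\alpha)$ of $\calV_\alpha$ and $\SET(\alpha)$ of $X_\alpha$. The actions are
\begin{align*}
\calV_\alpha:\quad\pi_i\cdot T&=
\begin{cases}
T&\text{if $i$ is weakly below $i+1$},\\
0&\text{if $i$ and $i+1$ are in the first column},\\
s_iT&\text{otherwise,}
\end{cases}\\
X_\alpha:\quad\pi_i\cdot T&=
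\begin{cases}
T&\text{if $i$ is strictly left of $i+1$},\\
0&\text{if $i$ and $i+1$ are in the same column},\\
s_iT&\text{otherwise.}
\end{cases}
\end{align*}

Let $\rmread$ be the reading that takes the rows from top to bottom, each from right to left.
We also need three ways of writing $1,\ldots,n$ into the diagram.
The filling $T_\alpha$ takes the rows from top to bottom, each from left to right.
The filling $\calT'_\alpha$ goes down the first column and then completes the rows from bottom to top, each from left to right.
The filling $\sfT'_\alpha$ takes the columns from left to right, each from top to bottom.

\begin{theorem}[{\cite[Theorem 4.4]{JKLO}}]\label{thm: V and X}
The map $\rmread$ induces isomorphisms
\[
\calV_\alpha\cong\sfB(\rmread(T_\alpha),\rmread(\calT'_\alpha))
\quad\text{and}\quad
X_\alpha\cong\sfB(\rmread(T_\alpha),\rmread(\sfT'_\alpha)).
\]
\end{theorem}

\begin{proof}
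Let a tableau $T$ of either kind have $i$ in $x=(a,k)$ and $i+1$ in $y=(b,l)$.
As rows increase, $y$ is read before $x$ exactly when $a\ge b$.

For $\calV_\alpha$, let $u\ll v$ mean that $u$ is in a higher row than $v$ and $u$ is not in the first column.
Two boxes are then linked if they share a row or the higher one is in the first column, so the class of $T_\alpha$ is $\SIT(\alpha)$.
If $a<b$, then $x$ and $y$ are linked exactly when $k=1$, and in that case $T(x)<T(b,1)\le T(y)$ forces $l=1$.
So the action is~\eqref{eq: class action}.

For $X_\alpha$, let $u\ll v$ mean that $u$ is strictly above and strictly right of $v$.
Two boxes are then linked if one is weakly above and weakly left of the other.
One can go from the former to the latter by a move down a column followed by a move along a row, because the diagram is left-justified.
Hence the class of $T_\alpha$ is $\SET(\alpha)$.
If $a\ge b$, then $k<l$, since otherwise $y<_Tx$.
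If $a<b$, then $k\ge l$, since otherwise $T(x)<T(b,k)<T(y)$; and here $x$ and $y$ are linked exactly when $k=l$.
So the action is again~\eqref{eq: class action}.

In both cases $\rmread$ follows a linear extension of $\ll$, and $T_\alpha$ is initial because its entries never move to a higher row.
In $\calT'_\alpha$, every step to a lower row starts in the first column, and in $\sfT'_\alpha$ no step goes left.
So these fillings are final for the respective orders, and Proposition~\ref{prop: criterion} applies.
\end{proof}

\subsection{Standard permuted composition tableaux and their row-strict counterparts}

\begin{definition}[\cite{TW19}]
Let $\upsig\in\SG_{\ell(\alpha)}$. The set $\SPCT^\upsig(\alpha)$ of \emph{standard permuted composition tableaux} consists of the fillings $\tau$ of $\tcd(\alpha)$ such that
\begin{enumerate}[label={\rm(\arabic*)}]
\item the first column, read downward, has the relative order of $\upsig$;
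\item the rows decrease to the right;
\item (\emph{triple condition}) whenever $a<b$ and $\tau(a,k)>\tau(b,k+1)$, the box $(a,k+1)$ exists and $\tau(a,k+1)>\tau(b,k+1)$.
\end{enumerate}
\end{definition}

The module $\bfS^\upsig_\alpha$ has basis $\SPCT^\upsig(\alpha)$ and action
\begin{equation}\label{eq: S action}
\pi_i\cdot\tau=
\begin{cases}
\tau&\text{if $i+1$ is strictly left of $i$},\\
0&\text{if $i$ attacks $i+1$},\\
s_i\tau&\text{otherwise.}
\end{cases}
\end{equation}
Here $i$ \emph{attacks} $i+1$ if $i+1$ lies in the same column as $i$, or in the next column to the right and in a strictly lower row.

The fillings $T=w_0\tau$ with $\tau\in\SPCT^\upsig(\alpha)$ are the \emph{standard permuted Young row-strict tableaux} of~\cite[Definition 4.10]{JKLO}. Their span has the action
\begin{equation}\label{eq: R action}
\pi_i\cdot T=
\begin{cases}
T&\text{if $i+1$ is weakly left of $i$},\\
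0&\text{if $i+1$ is the right neighbor of $i$ in its row},\\
s_iT&\text{otherwise.}
\end{cases}
\end{equation}
This module is $\bfR^{\upsig^{w_0}}_{\alpha^{\mathrm r}}$, where $\alpha^{\mathrm r}$ is the reverse of $\alpha$ and $\upsig^{w_0}$ is the conjugate of $\upsig$ by the longest element of $\SG_{\ell(\alpha)}$.

Partition $\SPCT^\upsig(\alpha)$ according to the relative order of the entries within each column, and let $\calE^\upsig(\alpha)$ be the set of blocks.
For a block $E$, put $\bfS_E:=\C E$ and $\bfR_E:=\C\,w_0E$, so that
\begin{equation}\label{eq: decomposition}
\bfS^\upsig_\alpha=\bigoplus_{E\in\calE^\upsig(\alpha)}\bfS_E
\quad\text{and}\quad
\bfR^{\upsig^{w_0}}_{\alpha^{\mathrm r}}=\bigoplus_{E\in\calE^\upsig(\alpha)}\bfR_E.
\end{equation}
Theorem~\ref{thm: S and R} will show in particular that the summands are submodules.

We order the boxes by
\[
x\ll y\quad\text{if}\quad p(x)+1<p(y),\qquad\text{where } p(a,k):=k-\frac{a}{\ell(\alpha)}.
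\]
A coordinate of this kind is familiar from the treatment of attacking boxes in~\cite{HHL}.
The function $p$ increases strictly if we take the columns from left to right, each from bottom to top.
If $x\ll y$, then $x$ is strictly left of $y$.
The linked pairs are the pairs within a column and the pairs $(a,k),(b,k+1)$ with $a\le b$.
From now on, we fix $E\in\calE^\upsig(\alpha)$.

\begin{lemma}\label{lem: E is a class}
The set $E$ is a class. If $\tau\in E$ has $i$ in $x$ and $i+1$ in $y$, then the following hold.
\begin{enumerate}[label={\rm(\arabic*)}]
\item If $y$ is weakly right of $x$, they are linked exactly when $i$ attacks $i+1$.
\item If $y$ is strictly left of $x$, they are linked exactly when $y$ is the left neighbor of $x$.
\end{enumerate}
\end{lemma}

\begin{proof}
The conditions for membership in $E$ only compare linked boxes, so $E$ is a union of classes.
For $\tau\in E$ and $a<b$, the triple condition and the decrease of rows show that $\tau(a,k)>\tau(b,k+1)$ holds if and only if $(a,k+1)$ exists and $\tau(a,k+1)>\tau(b,k+1)$.
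Thus the orders within columns determine the order on every linked pair, and $E$ is a single class.

Assertion (1) holds because $y$ cannot be the right neighbor of $x$.
In (2), the boxes are linked exactly when $y=(a,k)$ and $x=(b,k+1)$ with $a\le b$.
If $a<b$, the triple condition gives $i<\tau(a,k+1)<i+1$, which is impossible.
\end{proof}

By Lemma~\ref{lem: key}, $E$ contains an initial filling $\tau_E$ and a final filling $\tau'_E$.
To say that $\tau_E$ is initial is to say that
\begin{equation}\label{eq: small drops}
p(v)\ge p(u)-1\quad\text{whenever }\tau_E(v)=\tau_E(u)+1.
\end{equation}

\begin{definition}
We attach two readings to $E$.
\begin{enumerate}[label={\rm(\arabic*)}]
\item The reading $\sort$ takes the columns from left to right, each in increasing order of its entries. This order of the boxes is the same for all members of $E$.
\item (\cite[Definition 4.6]{JKLO}) Cut the sequence $\tau_E^{-1}(1),\ldots,\tau_E^{-1}(n)$ into maximal segments $\tH_1,\tH_2,\ldots$ in which each box is strictly left of the preceding one. The reading $\tread$ takes $\tH_1,\tH_2,\ldots$ in turn, each from left to right.
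\end{enumerate}
\end{definition}

\begin{lemma}\label{lem: readings}
Both readings are admissible for $E$.
For either of them, if $\tau\in E$ has $i$ in $x$ and $i+1$ in $y$, then $y$ is read before $x$ if and only if $y$ is strictly left of $x$.
\end{lemma}

\begin{proof}
For $\sort$, both assertions are immediate.
Consider $\tread$, and write $S=\tau_E$.
For a free pair $u\ll v$, Lemma~\ref{lem: key} gives $u<_Sv$.
So $u$ lies in an earlier segment than $v$, or in the same segment and to its left.
This proves admissibility.
It also proves the second assertion when $x$ and $y$ are not linked, as they then form a free pair by~\eqref{eq: swap}.

Suppose that $x$ and $y$ are linked, so that $x<_Sy$.
If $y$ is weakly right of $x$, it lies in a later segment and is read after $x$.
Otherwise $p(y)=p(x)-1$ by Lemma~\ref{lem: E is a class}~(2).
Among the boxes $z$ with $x<_Sz$ and $p(z)<p(x)$, take the one with $S(z)$ least; then $z\le_Sy$.
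The box $u$ with $S(u)=S(z)-1$ has $p(u)\ge p(x)$, so~\eqref{eq: small drops} gives
\[
p(y)=p(x)-1\le p(u)-1\le p(z)<p(x).
\]
Hence $z$ is linked to $x$, and linked or equal to $y$.
It follows that $x<_\tau z\le_\tau y$, so $z=y$, and the display then forces $u=x$.
Thus $S(y)=S(x)+1$, the two boxes lie in the same segment, and $y$ is read first.
\end{proof}

For $\sfr=\tread$, the next theorem is~\cite[Theorem 4.8 and Corollary 4.13 (3)]{JKLO}.

\begin{theorem}\label{thm: S and R}
The fillings $\tau_E$ and $\tau'_E$ are the source and the sink of $E$.
Each $\sfr\in\{\sort,\tread\}$ induces isomorphisms
\[
\bfS_E\cong\sfB(\sfr(\tau_E),\sfr(\tau'_E))
\quad\text{and}\quad
\bfR_E\cong\sfB(w_0\,\sfr(\tau'_E),w_0\,\sfr(\tau_E)).
\]
\end{theorem}

\begin{proof}
By Lemmas~\ref{lem: E is a class}~(1) and~\ref{lem: readings}, the action~\eqref{eq: S action} on $E$ is~\eqref{eq: class action}, so Proposition~\ref{prop: criterion} gives the assertions about $E$.

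The set $w_0E$ is a class with the same free pairs as $E$, so $\sfr$ is admissible for it.
The filling $w_0\tau'_E$ is initial and $w_0\tau_E$ is final.
If $w_0\tau$ has $i$ in $x$ and $i+1$ in $y$, then $\tau$ has $n-i$ in $y$ and $n-i+1$ in $x$.
By Lemma~\ref{lem: readings}, $x$ is read before $y$ exactly when it is strictly left of $y$.
In that case, by Lemma~\ref{lem: E is a class}~(2), they are linked exactly when $y$ is the right neighbor of $x$.
So~\eqref{eq: R action} is~\eqref{eq: class action}, and Proposition~\ref{prop: criterion} applies again.
\end{proof}

\begin{example}\label{ex: readings}
Let $\alpha=(3,2)$, and let $E$ consist of
\[
\tau_E=\begin{matrix}4&3&2\\5&1&\end{matrix}
\qquad\text{and}\qquad
\tau'_E=\begin{matrix}4&3&1\\5&2&\end{matrix}\ .
\]
The only free pair is $(2,2)\ll(1,3)$. The two readings give
\[
\bfS_E\cong\sfB(45132,45231)\cong\sfB(14325,24315).
\]
Reading the columns downward, as in~\cite{TW15}, gives $\sfB(45312,45321)$ instead, which~\cite[Remark 4.9]{JKLO} shows is not isomorphic to $\bfS_E$.
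Indeed, $\pi_2$ fixes $45321$ but annihilates $\tau'_E$.
Sorting the columns removes this discrepancy.
\end{example}

\subsection{Indecomposability and the main theorem}

The modules below are known to be indecomposable~\cite{BS22,BBSSZ,CKNO1,JKLO,Konig,Searles}.
For $\bfS_E$ we use K\"onig's idea of finding a product of consecutive generators that annihilates the source but not a given tableau.
For $\bfR_E$ we use a matrix form of the duality in~\cite{JKLO}.

\begin{proposition}\label{prop: indecomposable}
Every endomorphism of $\calV_\alpha$, $X_\alpha$, $\bfS_E$, or $\bfR_E$ is a scalar.
\end{proposition}

\begin{proof}
Let $f$ be an endomorphism of one of the first three modules, let $S$ be the source, and write $f(S)=\sum_Tc_TT$.
As $S$ generates the module, we must show that $c_T=0$ for $T\ne S$.
The image of $\pi_i$ is spanned by the tableaux that it fixes. Therefore
\begin{equation}\label{eq: fixed}
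\pi_i\cdot S=S\ \text{ and }\ c_T\ne0\quad\Longrightarrow\quad\pi_i\cdot T=T.
\end{equation}

\emph{The modules $\calV_\alpha$ and $X_\alpha$.}
Let $c_T\neq0$, and suppose that the first $a-1$ rows of $T$ equal those of $S=T_\alpha$ and hold $1,\ldots,m$.
Then $T(a,1)=m+1$.
By~\eqref{eq: fixed}, each of $m+2,\ldots,m+\alpha_a$ is weakly above its predecessor in $T$, so these entries fill the rest of row $a$.
By induction, $T=S$.

\emph{The module $\bfS_E$.}
Suppose that $c_T\ne0$ for some $T\ne S$, and choose such a $T$ with $\ell(\sort(T))$ maximal.
Let $m$ be the largest entry that occupies different boxes in $S$ and $T$.
Let these boxes be $x$ and $y$, respectively, and let $z_t$ be the common box of $t$ for $t>m$.
Then $y<_Sx$ and $x<_Ty$, so $y\ll x$ by Lemma~\ref{lem: key}.
In particular, $x$ has a left neighbor $x'$, and $S(x')>m$.
Hence there is a least $j>m$ with $x\not\ll z_j$.

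We claim that $p(z_j)>p(x)$.
If $j>m+1$, then~\eqref{eq: small drops} gives $p(z_j)\ge p(z_{j-1})-1>p(x)$.
If $j=m+1$, it gives $p(z_j)\ge p(x)-1>p(y)$, so $\pi_m$ does not fix $T$.
By~\eqref{eq: fixed} it does not fix $S$, and thus $z_j$ is weakly right of $x$.
The claim could then fail only if $z_j$ were below $x$ in the same column.
But then $S(x')>m+1=S(z_j)>S(x)$, against the triple condition.

Consequently, $z_j$ is linked to $x$ and weakly right of it, while $y\ll z_t$ for all $m<t\le j$.
Put $h:=\pi_{j-1}\cdots\pi_{m+1}\pi_m$.
Applied to $S$, the factors of $h$ raise the entry in $x$ to $j-1$, and then $\pi_{j-1}$ gives $0$.
Applied to $T$, each factor $\pi_t$ acts as $s_t$, so $h\cdot T$ is a tableau whose word has length $\ell(\sort(T))+j-m$.
If $c_U\ne0$ and $h\cdot U=h\cdot T$, the maximality of $T$ forces each factor $\pi_t$ to act as $s_t$ in $h\cdot U$ too, and so $U=T$.
Thus $h\cdot T$ has coefficient $c_T\ne0$ in $h\cdot f(S)=f(h\cdot S)=0$, a contradiction.

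\emph{The module $\bfR_E$.}
Use the basis $(-1)^{\ell(\sort(\tau))}w_0\tau$ for $\tau\in E$.
We have $s_iw_0=w_0s_{n-i}$, and $i\in\Des_L(w_0\gamma)$ exactly when $n-i\notin\Des_L(\gamma)$.
So Theorem~\ref{thm: S and R} and~\eqref{eq: interval action} show that the matrix of $\pi_i$ on $\bfR_E$ is the transpose of the matrix of $1-\pi_{n-i}$ on $\bfS_E$.
The transpose of an endomorphism of $\bfR_E$ is therefore an endomorphism of $\bfS_E$, hence a scalar.
\end{proof}

\begin{theorem}[\cite{JKLO}]\label{thm: main}
For every composition $\alpha$ and every $\upsig\in\SG_{\ell(\alpha)}$, each indecomposable direct summand of $\calV_\alpha$, $X_\alpha$, $\bfS^\upsig_\alpha$, or $\bfR^\upsig_\alpha$ is isomorphic to a weak Bruhat interval module.
\end{theorem}

\begin{proof}
By Proposition~\ref{prop: indecomposable}, the modules $\calV_\alpha$ and $X_\alpha$ and the summands in~\eqref{eq: decomposition} are indecomposable.
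By the Krull--Schmidt theorem, there are no other indecomposable summands up to isomorphism.
Now apply Theorems~\ref{thm: V and X} and~\ref{thm: S and R}.
\end{proof}

\section{Further remarks}

\noindent
(1) We did not need the embedding of interval modules into the regular representation~\cite[Theorem 3.5 (3)]{JKLO}, but it too has a short proof, based on the Frobenius form of $H:=H_n(0)$ (see~\cite{Fayers}).
Let $\opi_i:=\pi_i-1$, let $\{\opi_\gamma\}$ be the corresponding basis of $H$, and put $e:=\opi_{\rho^{-1}w_0}$.
The assertion is that $\gamma\mapsto\pi_\gamma e$ is an isomorphism $\sfB(\sigma,\rho)\to H\pi_\sigma e$.

Let $H$ act on its dual space by $(h\delta)(g)=\delta(gh)$, and let $\{\delta_\gamma\}$ be the basis dual to $\{\pi_\gamma\}$.
The product $\pi_\xi\opi_i$ is $\pi_{\xi s_i}-\pi_\xi$ if $\ell(\xi s_i)>\ell(\xi)$, and $0$ otherwise.
Hence $\opi_i\delta_\gamma=\delta_{\gamma s_i}$ whenever $\ell(\gamma s_i)<\ell(\gamma)$, and so $\opi_\xi\delta_{w_0}=\delta_{w_0\xi^{-1}}$ for all $\xi$.
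Thus $h\mapsto h\delta_{w_0}$ is a module isomorphism taking $e$ to $\delta_\rho$.
As $H\pi_\gamma$ is spanned by the $\pi_\xi$ with $\gamma\preceq_L\xi$, we get $\pi_\gamma\delta_\rho=0$, and hence $\pi_\gamma e=0$, unless $\gamma\preceq_L\rho$.
If $\gamma\preceq_L\rho$, the lengths of $\gamma$ and $\rho^{-1}w_0$ add, so $\pi_\gamma e$ is $\pi_{\gamma\rho^{-1}w_0}$ plus terms of smaller length.
Therefore the $\pi_\gamma e$ with $\gamma\in[\sigma,\rho]_L$ form a basis of $H\pi_\sigma e$ on which the action is~\eqref{eq: interval action}.
\medskip

\noindent
(2) Proposition~\ref{prop: criterion} places no restriction on the order $\ll$.
It would be interesting to know whether other tableau bases that give interval modules, such as those of Kim and Yoo~\cite{KY} for genomic Schur functions, are classes for a natural order.

\end{document}
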